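# A short proof that higher rank numerical semigroups are determined by their operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kakariadis, Katsoulis and Li proved that two higher rank numerical semigroups are isomorphic if and only if their nonselfadjoint operator algebras are isomorphic, either algebraically or completely isometrically. We give a short, self-contained proof. It does not compute the character space, and it does not modify the given isomorphism to make it fix the origin. Instead, each element of the semigroup is recovered from the orders of vanishing of one explicit polynomial. The same proof covers a larger class of semigroups and determines all isomorphisms between the algebras.

## 1. Introduction

A *positive cone* of an abelian group $G$ is a submonoid $S$ with $S\cap(-S)=\{0\}$ and $S-S=G$. It is a *higher rank numerical semigroup* if its seminormalization
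$$S_{\rm sn}=\{g\in G: ng\in S\text{ for all sufficiently large }n\}$$
is isomorphic to $\mathbb Z_+^d$ for some $d\ge 1$. The algebra $\mathcal A(S)$ is the norm-closed span of the operators $V_s$, $s\in S$, defined on $\ell^2(S)$ by $V_s\delta_t=\delta_{s+t}$. An *algebra isomorphism* is a complex-linear multiplicative bijection, with no continuity assumed.

**Theorem 1** (Kakariadis–Katsoulis–Li [4, Theorem 3.8]). *For higher rank numerical semigroups $S$ and $T$, the following are equivalent.*

1. *$S$ and $T$ are isomorphic.*
2. *$\mathcal A(S)$ and $\mathcal A(T)$ are completely isometrically isomorphic.*
3. *$\mathcal A(S)$ and $\mathcal A(T)$ are isomorphic as algebras.*

### Previous work

To my knowledge, the proof in [4] is the only one in the literature. After realizing $\mathcal A(S)$ as an algebra of functions on the polydisc, it has four stages.

- Automatic continuity is derived from Sinclair's stability lemma for separating spaces.
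- The character space is identified with the closed polydisc. This uses a theorem identifying characters with semicharacters, and an extension of semicharacters to $S_{\rm sn}$. Topological invariance of dimension then shows that the ranks agree.
- The induced homeomorphism is shown to be holomorphic, and the classification of automorphisms of the polydisc is quoted.
- The isomorphism $\rho$ is replaced by one that fixes the origin, of the form $\rho R_1\rho^{-1}R_2\rho$. The rotations $R_1,R_2$ are found by intersecting two closed curves, following Davidson, Ramsey and Shalit [3]. This is done first in rank one and then coordinate by coordinate.

A related one-variable result is that the automorphisms of $\{f\in H^\infty(\mathbb D):f'(0)=0\}$ are induced by rotations. This is due to Maurya, Sarkar and Sensarma [5]; see also [2].

### What is new

The main observation is that the origin need not be fixed. Suppose that the map inducing $\rho:\mathcal A(S)\to\mathcal A(T)$ sends $0$ to $a$. For $s\in S$ and suitable $n$, the polynomial
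$$z^s\prod_{i:\,a_i\ne0}(z_i^n-a_i^n)^{s_i}$$
belongs to $\mathcal A(S)$ and vanishes at $a$ exactly as $z^s$ vanishes at $0$. Once the coordinates are matched, its image under $\rho$ has a nonzero $z^s$-coefficient, so $s\in T$.

This replaces the whole fourth stage above. The second stage is eliminated, and the first reduces to the spectral radius formula. All ranks are treated at once, and the required fact about the polydisc is proved in a few lines.

The proof also needs a weaker hypothesis. Call a submonoid $S\subseteq\mathbb Z_+^d$ *admissible* if
$$S-S=\mathbb Z^d\qquad\text{and}\qquad n\mathbb Z_+^d\subseteq S\ \text{ for some }n\ge1 .$$

**Theorem 2.** *Let $S\subseteq\mathbb Z_+^d$ and $T\subseteq\mathbb Z_+^m$ be admissible. If $\mathcal A(S)$ and $\mathcal A(T)$ are isomorphic as algebras, then $d=m$, and $S=T$ after a permutation of the coordinates of $T$.*

*Theorem 2 implies Theorem 1.* A semigroup isomorphism $\sigma:S\to T$ gives a unitary $\delta_s\mapsto\delta_{\sigma(s)}$ that conjugates $V_s$ to $V_{\sigma(s)}$. Hence (1) implies (2), and (2) trivially implies (3).

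For (3)⇒(1), note that $S\subseteq S_{\rm sn}\subseteq G=S-S$. An isomorphism $S_{\rm sn}\cong\mathbb Z_+^d$ therefore extends, by taking differences, to $G\cong\mathbb Z^d$. Under this identification $S$ lies in $\mathbb Z_+^d$ and contains all large multiples of the basis vectors $e_1,\dots,e_d$. So $S$ is admissible. The same holds for $T$, and Theorem 2 applies. ∎

Theorem 2 covers strictly more semigroups. For example,
$$S=\{(j,k)\in\mathbb Z_+^2: k\ge1\text{ or $j$ is even}\}$$
is admissible and equals its seminormalization. It is not free, since it has rank two and three irreducible elements $(2,0),(0,1),(1,1)$. Its monomials do not separate $(w,0)$ from $(-w,0)$, so the identification of the character space used in [4] fails for it.

### Tools and credit

We use the spectral radius formula, Parseval's identity, the identity and maximum principles, the one-variable Schwarz lemma, and the following form of Riemann's removable singularity theorem [6, Chapter I, Theorem 3.4].

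> **(R)** If $f,g$ are holomorphic on $\mathbb D^m$, $g\not\equiv0$ and $|f|\le|g|$, then $f/g$ extends holomorphically to $\mathbb D^m$.

The standard proof of (R) is recalled at the end. No result of [4] is assumed.

The translation argument in Step 1 below is that of [4, Proposition 2.1], and the idea of applying (R) to quotients in Step 2 also comes from [4]. Step 3 reproves the classical description of the automorphisms of the polydisc, which goes back to Poincaré and H. Cartan. Step 4 is the new step. It is suggested by the classical semigroup of orders of vanishing on a curve singularity; see [1] for a use of that semigroup in function theory.

## 2. Proof of Theorem 2

Write $z^s=z_1^{s_1}\cdots z_d^{s_d}$ and $\mathbb C[S]=\operatorname{span}\{z^s:s\in S\}$. Fix $n\ge 1$ with $n\mathbb Z_+^d\subseteq S$, and let $\rho:\mathcal A(S)\to\mathcal A(T)$ be an algebra isomorphism.

### Step 1. The algebra $\mathcal A(S)$ is the uniform closure of $\mathbb C[S]$ on $\mathbb D^d$.

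Identify $\ell^2(S)$ with the closure of $\mathbb C[S]$ in $L^2(\mathbb T^d)$. For $p=\sum c_sz^s\in\mathbb C[S]$, the operator $p(V)=\sum c_sV_s$ is multiplication by $p$, so $\|p(V)\|\le\sup_{\mathbb T^d}|p|$.

Conversely, let $h$ be a trigonometric polynomial. Write its finitely many exponents as $u_k-v_k$ with $u_k,v_k\in S$, and put $t=\sum_k v_k$. Then $z^th\in\mathbb C[S]$, so
$$\|ph\|_2=\|p\,z^th\|_2\le\|p(V)\|\,\|h\|_2 .$$
Since such $h$ are dense in $L^2(\mathbb T^d)$, we obtain
$$\|p(V)\|=\sup_{\mathbb T^d}|p|=\sup_{\mathbb D^d}|p|.$$

From now on we regard $\mathcal A(S)$ and $\mathcal A(T)$ as algebras of holomorphic functions with the supremum norm. There are two immediate consequences.

**(a)** *If some $f\in\mathcal A(T)$ has a nonzero Taylor coefficient of $z^t$, then $t\in T$.* Indeed, Taylor coefficients are continuous under uniform convergence.

**(b)** *The map $\rho$ is isometric.* Indeed, $\|f^k\|=\|f\|^k$ in both algebras, so the norm equals the spectral radius, which $\rho$ preserves.

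### Step 2. The map $\rho$ is composition with a biholomorphism.

Let $K$ be the field of fractions of the ring of holomorphic functions on $\mathbb D^m$. The homomorphism $S\to K^\times$, $s\mapsto\rho(z^s)$, extends to the group $S-S=\mathbb Z^d$. Let $\varphi_i$ be the image of $e_i$, so that
$$\rho(z^s)=\varphi_1^{s_1}\cdots\varphi_d^{s_d}\qquad(s\in S).$$

In particular $\varphi_i^{\,n}=\rho(z_i^n)$. This function has norm $1$ by (b), and it is nonconstant because $\rho$ is injective and fixes the constants. By (R), the quotient $\varphi_i$ is holomorphic, and by the maximum principle $|\varphi_i|<1$. Thus $\varphi=(\varphi_1,\dots,\varphi_d)$ maps $\mathbb D^m$ into $\mathbb D^d$. By linearity and continuity,
$$\rho(f)=f\circ\varphi\qquad(f\in\mathcal A(S)).$$

Likewise, $\rho^{-1}$ is composition with a holomorphic map $\psi:\mathbb D^d\to\mathbb D^m$. Hence composition with $\varphi\circ\psi$ fixes $z^s$ for every $s\in S$. Each coordinate $z_i$ is a quotient of two such monomials, so $\varphi\circ\psi=\mathrm{id}$. By symmetry $\psi\circ\varphi=\mathrm{id}$, and the chain rule gives $m=d$.

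### Step 3. Up to a permutation, $\varphi$ acts coordinatewise.

Put $a=\varphi(0)$ and
$$F_i=\frac{\varphi_i-a_i}{1-\overline{a_i}\,\varphi_i}.$$
Then $F=(F_1,\dots,F_d)$ is a biholomorphism of $\mathbb D^d$ fixing $0$. For $v\in\mathbb C^d$ with $\|v\|_\infty\le1$, apply the Schwarz lemma to each component of the map $w\mapsto F^{-1}(wv)$ on $\mathbb D$. This shows that $F'(0)^{-1}$ is a contraction for $\|\cdot\|_\infty$, so
$$\|F'(0)e_j\|_\infty\ge1\qquad(j=1,\dots,d).$$

Thus for each $j$, some component $F_i$ has a $z_j$-coefficient of modulus at least $1$. But $|F_i|\le 1$, so by Parseval's identity the squared moduli of all its Taylor coefficients sum to at most $1$. Hence $F_i$ is a unimodular multiple of $z_j$. Different $j$ give different $i$, so this accounts for every component of $F$.

After permuting the coordinates of $T$, we therefore have
$$\varphi(z)=(b_1(z_1),\dots,b_d(z_d)),$$
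where each $b_i$ is a Möbius automorphism of $\mathbb D$ with $b_i(0)=a_i$.

### Step 4. The semigroups are equal.

Let $J=\{i:a_i\neq0\}$. Given $s\in S$, put
$$p(z)=z^s\prod_{i\in J}(z_i^n-a_i^n)^{s_i}.\tag{$*$}$$
All exponents of $p$ lie in $s+n\mathbb Z_+^d\subseteq S$, so $p\in\mathcal A(S)$.

We have $p(z)=\prod_i p_i(z_i)$, where $p_i(w)=w^{s_i}$ for $i\notin J$ and $p_i(w)=w^{s_i}(w^n-a_i^n)^{s_i}$ for $i\in J$. In both cases $p_i$ vanishes to order exactly $s_i$ at $a_i$. Since $b_i(0)=a_i$ and $b_i'(0)\ne0$, the function $p_i\circ b_i$ vanishes to order exactly $s_i$ at $0$. Therefore the coefficient of $z^s$ in
$$\rho(p)=\prod_{i=1}^d p_i(b_i(z_i))\in\mathcal A(T)$$
is nonzero. By (a), $s\in T$.

Thus $S\subseteq T$. The inverse $\rho^{-1}$ is composition with the coordinatewise map $(b_1^{-1},\dots,b_d^{-1})$, so the same argument gives $T\subseteq S$. This proves Theorem 2, and with it Theorem 1. ∎

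## 3. All isomorphisms

This section is not needed for Theorem 1. The isomorphisms that fix the origin were described, for higher rank numerical semigroups, in [4, Corollary 3.9]. A small change in $(*)$ describes all isomorphisms.

Call a coordinate $i$ *free* for $S$ if, for $s\in\mathbb Z_+^d$, membership of $s$ in $S$ does not depend on $s_i$.

**Corollary 3.** *Let $S$ and $T$ be admissible, with $S\subseteq\mathbb Z_+^d$. The algebra isomorphisms $\mathcal A(S)\to\mathcal A(T)$ are exactly the maps*
$$f\mapsto f(b_1(z_1),\dots,b_d(z_d))$$
*followed by a permutation of the variables that carries $S$ onto $T$. Here each $b_i$ is an automorphism of $\mathbb D$, and $b_i$ is a rotation unless $i$ is free for $S$.*

*Proof.* Given an isomorphism, Section 2 lets us assume that $T=S$ and that the isomorphism is composition with $(b_1,\dots,b_d)$. Keep the notation of Step 4. Let $s\in S$, and let $t\in\mathbb Z_+^d$ agree with $s$ outside $J$. The argument of Step 4, applied to
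$$z^s\prod_{i\in J}(z_i^n-a_i^n)^{t_i},$$
shows that $t\in S$. So every $i\in J$ is free. For $i\notin J$ we have $b_i(0)=0$, so $b_i$ is a rotation.

Conversely, let the $b_i$ be as in the statement, and let $s\in S$. The Taylor series of $\prod_i b_i(z_i)^{s_i}$ converges uniformly on $\mathbb D^d$. Its exponents differ from $s$ only in free coordinates, so they lie in $S$. Hence composition with $(b_1,\dots,b_d)$ maps $\mathcal A(S)$ into itself. The same holds for $(b_1^{-1},\dots,b_d^{-1})$, so this composition is an automorphism. ∎

For example, if $S\subsetneq\mathbb Z_+$ is a numerical semigroup, then the automorphisms of $\mathcal A(S)$ are exactly the rotations.

## Appendix: the standard proof of (R)

Near a given point, choose affine coordinates $(z',w)\in\mathbb C^{m-1}\times\mathbb C$ centred there, with $g(0,\cdot)\not\equiv0$. Choose small $r,\varepsilon>0$ such that $g(z',w)\ne0$ for $|z'|<\varepsilon$ and $|w|=r$. The function
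$$\frac1{2\pi i}\int_{|\zeta|=r}\frac{f(z',\zeta)}{g(z',\zeta)}\,\frac{d\zeta}{\zeta-w}$$
is holomorphic for $|z'|<\varepsilon$, $|w|<r$. For fixed $z'$, the quotient $f(z',\cdot)/g(z',\cdot)$ is bounded and has isolated singularities, which are therefore removable. By Cauchy's formula, the integral equals $f/g$ wherever $g\neq0$. These local extensions agree on overlaps because $\{g\ne0\}$ is dense. ∎
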